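\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Boundary null controllability from measurable sets]{Boundary null controllability from measurable sets for the heat equation with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 93B05; Secondary: 35K05, 93B07, 35B60.}
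\keywords{Null controllability, dynamic boundary conditions, measurable sets, Carleman estimate, doubling index, surface diffusion.}

\begin{document}

\begin{abstract}
We consider the heat equation with dynamic boundary conditions and surface diffusion in a $C^{1,1}$ domain. We prove that it is null controllable from a measurable subset of the lateral boundary if and only if this subset has positive measure. The controls are bounded, and their cost is estimated from above and from below for all times, uniformly over sets of a given density. The proof rests on a Carleman estimate with a weight that is singular at a boundary point. We also show that null controllability fails without surface diffusion, which answers an open problem of Chorfi and Maniar in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and let $\Omega\subset\R^N$ be a bounded connected open set whose boundary $\Gamma$ is of class $C^{1,1}$. For $T>0$ we write $\Omega_T=(0,T)\times\Omega$ and $\Gamma_T=(0,T)\times\Gamma$. Given a measurable set $\cE\subset\Gamma_T$, we study the system
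\begin{equation}\label{sys}
\begin{cases}
\partial_t y-d\Delta y=f &\text{in }\Omega_T,\\
\partial_t y_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\partial_\nu y=\mathbf 1_{\cE}\,v+g &\text{on }\Gamma_T,\\
y_\Gamma=y_{|\Gamma} &\text{on }\Gamma_T,\\
(y,y_\Gamma)|_{t=0}=Y_0\in L^2(\Omega)\times L^2(\Gamma).
\end{cases}
\end{equation}
Here $v$ is the control, $f$ and $g$ are sources, $\nu$ is the outer unit normal and $\Delta_\Gamma$ is the Laplace--Beltrami operator. The constants $d$ and $\delta$ are positive, except in Section \ref{sec:zero}, where $\delta=0$.

Our purpose is to determine from which sets $\cE$, and at what cost, the state can be driven to zero. Theorem \ref{thm:main} shows that this is possible exactly when $|\cE|>0$. If $|\cE|\ge\sigma T$, the cost $K_p(T,\cE)$ of null controls in $L^p(\cE)$, $2\le p\le\infty$, satisfies
\begin{equation}\label{cost}
c\,T^{\frac1p-1}\e^{c/T}\le K_p(T,\cE)\le C\,T^{\frac1p-1}\e^{C/T}\qquad\text{for all }T>0,
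\end{equation}
where $c,C>0$ depend only on $\Omega,d,\delta$ and $\sigma$.

Maniar, Meyries and Schnaubelt \cite{MMS} proved null controllability from interior open sets when $\delta>0$. The closest earlier work is that of Chorfi, El Guermai, Khoutaibi and Maniar \cite{CGKM}. They treat $\cE=(0,T)\times\Gamma^0$, with $\Gamma^0$ relatively open and $\Gamma$ of class $C^{3,1}$, and obtain $L^2$ controls with the observability constant $\exp(C(T^{2/3}+1/T))$. The survey \cite{CM} describes later developments. It lists the case $\delta=0$, $N\ge2$ as Open problem 4.1, and expects distributed null controllability to persist there.

For static boundary conditions, control from measurable sets is well developed. Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} treated measurable boundary sets when the boundary is locally analytic. Burq and Moyano \cite{BM} treated interior sets for Lipschitz metrics, using the propagation of smallness of Logunov and Malinnikova \cite{LM}. More recently, Chen, Liu and Liu \cite{CLL} obtained $L^2$ observability from measurable boundary sets for the Dirichlet problem on $W^{2,\infty}$ manifolds, building on \cite{BZ}. Wang and Zhang \cite{WZ} treated interior sets with bounded space-time potentials. None of these results covers dynamic boundary conditions. Compared with \cite{CGKM}, we obtain the following:
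\begin{itemize}
\item the control set is any measurable set of positive measure, and the constants depend on it only through its measure;
\item the boundary is $C^{1,1}$ instead of $C^{3,1}$, and the controls are bounded;
\item the bound on the cost is two-sided for all $T>0$;
\item the assumption $\delta>0$ cannot be removed. For $\delta=0$, null controllability fails in small time as soon as $\Gamma$ is analytic near a point away from the control region. In the unit ball it fails at every time if the control region misses a cone (Theorem \ref{thm:zero}).
\end{itemize}

There are two main difficulties. First, solutions cannot be reflected across $\Gamma$ as in the Dirichlet and Neumann cases. Second, the usual elliptic extension in an extra variable $s$ \cite{LR} produces the operators $\partial_s^2+d\Delta$ and $\partial_s^2+\delta\Delta_\Gamma$, which have no common radial weight when $d\ne\delta$. We therefore collect all time derivatives of a low-frequency solution in one $\ell^2$-valued function. This function solves an elliptic system with a nearly normal potential, for which we prove a doubling inequality at the boundary. We then adapt Logunov's hyperplane lemma \cite{Lo} and the scheme of \cite{LM}. Time derivatives of the trace are also used in \cite{CLL}, and a cube of controlled frequency and positive density is also selected by averaging in \cite{WZ}.

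We do not know whether \eqref{cost} holds on Lipschitz domains, and our constants are not explicit in $\sigma$. For $\delta=0$, we leave open nowhere analytic boundaries, as well as large times in general domains.

Section \ref{sec:well} fixes the framework. Section \ref{sec:carleman} contains the Carleman estimate and the doubling inequality, and Section \ref{sec:prop} the propagation of smallness. Null controllability is proved in Section \ref{sec:null}. Section \ref{sec:zero} deals with $\delta=0$.

\section{Wellposedness and regularity of the solution}\label{sec:well}

\subsection{Notations}
Let $\d\mu=\d x+\d S$ on $\overline\Omega$ and $\mathbb L^2=L^2(\Omega)\times L^2(\Gamma)=L^2(\mu)$, with norm $\|\cdot\|$. Let $\mathbb H^m$ be the space of $u\in H^m(\Omega)$ whose trace lies in $H^m(\Gamma)$. In integrals with respect to $\mu$, the symbol $\nabla$ means $\nabla_\Gamma$ on $\Gamma$. Unless stated otherwise, the constants $c,C>0$ depend only on $\Omega,d,\delta$.

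The closed form
\[
\mathfrak a(u,w)=d\int_\Omega\nabla u\cdot\nabla w\,\d x+\delta\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma w\,\d S,\qquad u,w\in\mathbb H^1,
\]
defines a nonnegative self-adjoint operator with compact resolvent,
\[
Au=(-d\Delta u,\ -\delta\Delta_\Gamma u+d\partial_\nu u).
\]
Its domain is $\mathbb H^2$. Indeed, if $u\in D(A)$, then $\partial_\nu u$, and hence $\Delta_\Gamma u$, belongs to $H^{-1/2}(\Gamma)$. The metric of $\Gamma$ is Lipschitz, so $u_{|\Gamma}\in H^{3/2}(\Gamma)$ by elliptic regularity and interpolation. Dirichlet regularity in $C^{1,1}$ domains \cite{Gr} gives $u\in H^2(\Omega)$. Thus $\Delta_\Gamma u\in L^2(\Gamma)$ and $u_{|\Gamma}\in H^2(\Gamma)$. Solutions $Y=(y,y_\Gamma)$ of \eqref{sys} are mild solutions for the semigroup $\e^{-tA}$.

\subsection{Regularity estimates for low frequencies}
For an integer $k\ge1$, let $\mathbb V_k$ be the span of the eigenfunctions of $A$ with eigenvalue at most $k^2$. Set
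\[
\beta_j=\big(k^3\min\{j,4k\}\big)^{1/2},\qquad \pi_0=1,\qquad \pi_j=\beta_1\cdots\beta_j,
\]
and define $V$ on the real space $\ell^2$ by $(V\xi)_j=\beta_{j+1}\xi_{j+1}$, $j\ge0$. We have $|V^*\xi|^2-|V\xi|^2=\sum_j(\beta_{j+1}^2-\beta_j^2)\xi_j^2$ and $(4k)!\ge(4k/\e)^{4k}$. Hence
\begin{equation}\label{V}
\|V\|\le2k^2,\qquad \big||V\xi|^2-|V^*\xi|^2\big|\le k^3|\xi|^2,\qquad \pi_j\ge\e^{-2k}(2k^2)^j.
\end{equation}
To $u\in\mathbb V_k\setminus\{0\}$ we associate the $\ell^2$-valued function
\[
U=(A^ju/\pi_j)_{j\ge0}\in\mathbb H^2(\ell^2).
\]
Throughout Sections \ref{sec:well}--\ref{sec:prop} we normalize $\|U\|=1$. Then
\begin{equation}\label{U}
AU=VU,\qquad \mathfrak a(U,U)\le k^2.
\end{equation}
Testing the equation with $\chi^2U$, for a Lipschitz function $\chi$, gives
\begin{equation}\label{cacc}
\int\chi^2|\nabla U|^2\,\d\mu\le C\int\big(|\nabla\chi|^2+k^2\chi^2\big)|U|^2\,\d\mu.
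\end{equation}
For every unit vector $\xi\in\ell^2$, the function
\begin{equation}\label{lift}
h_\xi(s,x)=\sum_{j\ge0}\frac{s^{2j}}{(2j)!\,d^j}\,\xi\cdot V^jU(x)
\end{equation}
is harmonic in $\R\times\Omega$. It satisfies $h_\xi(0,x)=\xi\cdot U(x)$ and $|h_\xi(s,x)|\le\e^{Ck|s|}|U(x)|$.

We shall use three classical estimates. In each of them, $C$ and $\theta\in(0,1)$ depend only on the geometric data.
\begin{itemize}
\item[(H1)] Let $K\subset\Omega$ be compact, let $B\Subset\Omega$ be a ball, and let $h$ be harmonic in $(-1,1)\times\Omega$. Then (see \cite{ARRV})
\[
\sup_K|h(0,\cdot)|\le C\|h\|_{L^2((-1,1)\times B)}^\theta\|h\|_{L^2((-1,1)\times\Omega)}^{1-\theta}.
\]
\item[(H2)] Let $h$ be harmonic near the closed unit half-ball $B_1^+$, with $|h|+|\nabla h|\le\varepsilon$ on its flat face. Then (see \cite{Lin,ARRV})
\[
\|h\|_{L^2(B^+_{1/2})}\le C\varepsilon^\theta\big(\varepsilon+\|h\|_{L^2(B_1^+)}\big)^{1-\theta}.
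\]
\item[(H3)] Let $0<\kappa<1$, let $F$ be holomorphic with $|F|\le G$ in $(\kappa/2,2)+i(-1,1)$, and let $J\subset(\kappa,1)$ have measure at least $\kappa/2$. Then, with $C,\theta$ depending only on $\kappa$ (two-constants theorem; see also \cite{AEWZ}),
\[
\sup_{|z-1|\le1/4}|F(z)|\le C\|F\|_{L^1(J)}^\theta\, G^{1-\theta}.
\]
\end{itemize}

\section{The Carleman estimate}\label{sec:carleman}

We begin with a multiplier inequality that serves both in the bulk and on the surface. Let $(M,W)$ be $(\Omega,V/d)$ or $(\Gamma,V/\delta)$. Differential operators are those of $M$, and $W_s,W_a$ are the symmetric and antisymmetric parts of $W$. By \eqref{V},
\begin{equation}\label{W}
\|W_s\|+\|W_a\|\le Ck^2,\qquad |W_s\xi\cdot W_a\xi|\le Ck^3|\xi|^2.
\end{equation}

\begin{lemma}\label{lem:mult}
Let $w\in H^2(M;\ell^2)$. Near its support, let $\Phi$ be $C^{1,1}$, let $m>0$ be smooth and let $q$ be Lipschitz. Put $\psi=\e^\Phi w$, $Z=m\nabla\Phi$ and $p=\dv Z-q$. Then
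\[
\int_M(\mathcal I+\mathcal R)+\int_{\partial M}\mathcal J\le\frac12\int_M m\,\e^{2\Phi}|\Delta w+Ww|^2,
\]
where $\partial\Gamma=\emptyset$ and, with $Z=Z_\Gamma+Z_\nu\nu$ on $\partial\Omega$,
\begin{align*}
\mathcal I&=2DZ(\nabla\psi,\nabla\psi)-p|\nabla\psi|^2+\big(Z\cdot\nabla|\nabla\Phi|^2+p|\nabla\Phi|^2\big)|\psi|^2,\\
\mathcal R&=\psi\cdot\partial_{\nabla q}\psi-W_a\psi\cdot\partial_{\nabla m}\psi+p\,W_s\psi\cdot\psi+m\,W_s\psi\cdot W_a\psi-\frac{(m\Delta\Phi-q)^2}{2m}|\psi|^2,\\
\mathcal J&=-Z_\nu\big(|\partial_\nu\psi|^2+|\nabla\Phi|^2|\psi|^2+W_s\psi\cdot\psi-|\nabla_\Gamma\psi|^2\big)\\
&\quad-\partial_\nu\psi\cdot\big(2\partial_{Z_\Gamma}\psi+q\psi-mW_a\psi\big).
\end{align*}
\end{lemma}

\begin{proof}
Set $S=\Delta\psi+|\nabla\Phi|^2\psi+W_s\psi$ and $K=2\partial_Z\psi+q\psi-mW_a\psi$. Then
\[
S-K/m=\e^\Phi(\Delta w+Ww)+(\Delta\Phi-q/m)\psi.
\]
Since $-4S\cdot K\le m|S-K/m|^2$, it remains to expand $-\int_MS\cdot K$. We use the Rellich identity
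\[
-2\int_M\Delta\psi\cdot\partial_Z\psi=\int_M\big(2DZ(\nabla\psi,\nabla\psi)-\dv Z\,|\nabla\psi|^2\big)+\int_{\partial M}\big(Z_\nu|\nabla\psi|^2-2\partial_\nu\psi\cdot\partial_Z\psi\big),
\]
valid for $\psi\in H^2$ and Lipschitz $Z$. We apply Green's formula to $\Delta\psi\cdot(q\psi-mW_a\psi)$, and the divergence theorem to $|\nabla\Phi|^2\partial_Z|\psi|^2$ and $\partial_Z(W_s\psi\cdot\psi)$. The terms $\psi\cdot W_a\psi$ and $\nabla\psi\cdot W_a\nabla\psi$ vanish, and those that remain are the ones listed.
\end{proof}

Fix a point of $\Gamma$. Take it as the origin, with $\nu(0)=-e_N$, and put $\rho=|x|$. Since $\Gamma$ is $C^{1,1}$, on $\Gamma$ near the origin we have
\begin{equation}\label{geom}
|x_N|+|x\cdot\nu|\le C\rho^2,\qquad |\nu+e_N|\le C\rho.
\end{equation}
For $0<r\le R$, $0<\rho\le4R$ and $\tau\ge1$, define
\begin{gather*}
\gamma(\rho)=\Big(\frac\rho R\Big)^{1/2}+\frac{r\rho}{r^2+\rho^2},\qquad b(\rho)=7-\int_0^\rho\gamma(t)\frac{\d t}t,\qquad \phi(\rho)=\int_\rho^Rb(t)\frac{\d t}t,\\
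\Phi(x)=\tau\big(\phi(\rho)+\rho^{-1/2}x_N\big).
\end{gather*}
Then $1\le b\le7$, $\gamma\le3$, $|\rho\gamma'|\le\gamma$ and $\rho^{1/2}\le R^{1/2}\gamma$.

\begin{lemma}[Carleman estimate at a boundary point]\label{lem:carleman}
There are $R_0\in(0,1/400]$, $\tau_0\ge1$ and $C$ with the following property. If $0<r\le R\le R_0$, $\tau\ge\tau_0(1+kR)$, and $w\in\mathbb H^2(\ell^2)$ has compact support in $\{0<\rho<4R\}$, then
\[
\tau^3\int\gamma\rho^{-2}\e^{2\Phi}|w|^2\,\d\mu\le C\int\rho^2\e^{2\Phi}|(A-V)w|^2\,\d\mu.
\]
\end{lemma}

\begin{remark}
Convex perturbations of the logarithmic weight are classical \cite{KT}, as is the passage from Carleman estimates to doubling inequalities \cite{Ba}. The term $\rho^{-1/2}x_N$ is chosen for the present coupling. It produces a positive Neumann term on $\Gamma$ that absorbs $\partial_\nu w$ in the surface equation. The tangential terms that it creates are in turn absorbed by the surface estimate.
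\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
We apply Lemma \ref{lem:mult} on $M=\Omega$ and on $M=\Gamma$, with
\[
m=\rho^2,\qquad q=\tau\big(2\gamma-(n-2)b\big),\qquad n=\dim M.
\]
On each $M$, put $\omega=\nabla\rho$ and $\cQ=|\nabla\psi|^2+\tau^2\rho^{-2}|\psi|^2$. In all integrals over $\Gamma$, the gradient in $\cQ$ is the tangential one.

\smallskip
\noindent\textbf{Step 1. The weight.}
In $\Omega$ we have $Z=\tau\big(-bx+\rho^2\nabla(\rho^{-1/2}x_N)\big)$. By \eqref{geom},
\begin{equation}\label{Znu}
Z_\nu=-\tau\rho^{3/2}\big(1+O(\rho^{1/2})\big)\qquad\text{on }\Gamma.
\end{equation}
The field for $M=\Gamma$ is the tangential part of this one. Its covariant derivative is the restriction of $DZ-Z_\nu D\nu$, and $|\omega|^2=1+O(\rho^2)$ on $\Gamma$. Hence, on both manifolds,
\[
Z=-\tau b\rho\,\omega+O(\tau\rho^{3/2}),\qquad DZ=\tau(-bI+\gamma\,\omega\otimes\omega)+O(\tau\rho^{1/2}).
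\]
Using $|\nabla\Phi|^2=\rho^{-4}|Z|^2$ and $m\Delta\Phi=\dv Z-\nabla m\cdot\nabla\Phi$, we deduce
\begin{gather*}
p=-\tau(2b+\gamma)+O(\tau\rho^{1/2}),\qquad |m\Delta\Phi-q|+\rho|\nabla q|\le C\tau\gamma,\\
|\nabla\Phi|^2=\tau^2\rho^{-2}\big(b^2+O(\rho^{1/2})\big),\qquad Z\cdot\nabla|\nabla\Phi|^2=\tau^3\rho^{-2}\big(2b^2(b+\gamma)+O(\rho^{1/2})\big).
\end{gather*}

\smallskip
\noindent\textbf{Step 2. The terms on $M$.}
Step 1 gives $\mathcal I\ge\tau(\gamma-C\rho^{1/2})\cQ\ge\frac12\tau\gamma\cQ$ if $R_0$ is small. By \eqref{W},
\[
|\mathcal R|\le C\big(\gamma+k^2\rho^2\tau^{-1}+k^3\rho^4\tau^{-2}\big)\cQ\le C\tau_0^{-1}\tau\gamma\cQ,
\]
because $k\rho\le(\tau/\tau_0)(\rho/R)$ and $(\rho/R)^{1/2}\le\gamma$. Thus $\mathcal I+\mathcal R\ge\frac14\tau\gamma\cQ$ if $\tau_0$ is large.

\smallskip
\noindent\textbf{Step 3. The boundary term of the bulk.}
On $\Gamma$ we have $|2\partial_{Z_\Gamma}\psi+q\psi-mW_a\psi|\le C\tau\rho\,\cQ^{1/2}$ and $k^2|\psi|^2\le C\cQ$. Then \eqref{Znu} and Young's inequality give
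\[
\mathcal J\ge\tfrac14\tau\rho^{3/2}|\partial_\nu\psi|^2-C\tau\rho^{1/2}\cQ.
\]

\smallskip
\noindent\textbf{Step 4. The coupling.}
On $\Gamma$ we have $\delta\Delta_\Gamma w+Vw=d\partial_\nu w-(A-V)w$. Also $\rho^2\e^{2\Phi}|\partial_\nu w|^2\le2\rho^2|\partial_\nu\psi|^2+C\rho^3\cQ$, by \eqref{Znu}. Adding the inequalities for $\Omega$ and $\Gamma$ yields
\begin{multline*}
\int\tau\gamma\cQ\,\d\mu+\int_\Gamma\tau\rho^{3/2}|\partial_\nu\psi|^2\,\d S\\
\le C\int\rho^2\e^{2\Phi}|(A-V)w|^2\,\d\mu+C\int_\Gamma\big(\rho^2|\partial_\nu\psi|^2+\tau\rho^{1/2}\cQ\big)\,\d S.
\end{multline*}
Since $\rho^{1/2}\le R_0^{1/2}\gamma$, the last integral is absorbed when $R_0$ is small.
\end{proof}

For $x\in\Gamma$, define the local mass and the doubling index by
\[
H(x,r)=\int_{B(x,r)\cap\overline\Omega}|U|^2\,\d\mu,\qquad \cN(x,r)=\log\frac{H(x,4r)}{H(x,r)}.
\]

\begin{proposition}\label{prop:global}
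For every $R>0$ there is $C_R$ such that $H(x,R)\ge\e^{-C_Rk}$ for all $x\in\Gamma$.
\end{proposition}

\begin{proof}
The function $\eta=\dist(\cdot,\Gamma)$ is $C^{1,1}$ in a collar $\{\eta<4a\}$ of $\Omega$. Let $\chi$ be smooth, equal to $1$ on $[0,2a]$ and to $0$ beyond $3a$. Apply Lemma \ref{lem:mult} in $\Omega$ with
\[
w=\chi(\eta)U,\qquad m=1,\qquad \Phi=\tau(\e^{\kappa\eta}-1)/\kappa,\qquad q=2\tau\kappa\e^{\kappa\eta}.
\]
Then $DZ=\tau\e^{\kappa\eta}(\kappa\nabla\eta\otimes\nabla\eta+D^2\eta)$ and $p=\tau\e^{\kappa\eta}(\Delta\eta-\kappa)$. For a fixed large $\kappa$ we get $\mathcal I\ge2(\tau|\nabla\psi|^2+\tau^3|\psi|^2)$. On $\Gamma$ we have $\psi=U$, $Z_\nu=-\tau$ and $Z_\Gamma=0$. For $\tau=C_0k$ with $C_0$ large, \eqref{W} gives
\[
\mathcal I+\mathcal R\ge\tau^3|\psi|^2,\qquad \mathcal J\ge\tfrac12\tau^3|U|^2-\tau|\nabla_\Gamma U|^2.
\]
Since $\Phi\ge0$, it follows from \eqref{U} and \eqref{cacc} that
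\[
\tfrac12\tau^3\le\tau k^2/\delta+\e^{C\tau}\int_{\{\eta>a\}}|U|^2\,\d x.
\]
Hence $\int_{\{\eta>a\}}|U|^2\,\d x\ge\e^{-Ck}$ if $C_0$ is large. Applying (H1) to the functions \eqref{lift}, we obtain $\int_B|U|^2\,\d x\ge\e^{-C_Bk}$ for every ball $B\Subset\Omega$. Finally, each $B(x,R)$ contains one ball from a fixed finite family.
\end{proof}

\begin{proposition}[Doubling inequality]\label{prop:doubling}
There is $C_1\ge1$ such that, for $x\in\Gamma$ and $0<2r\le R\le R_0$,
\[
\cN(x,r)\le C_1\big(1+kR+\cN(x,R)\big).
\]
In particular, $\cN(x,r)\le Ck$ for $r\le R_0/2$.
\end{proposition}

\begin{proof}
We omit $x$ and let $r\le R$. Apply Lemma \ref{lem:carleman} to $w=\chi(\rho)U$, where the cutoff $\chi$ equals $1$ on $[r/2,2R]$ and is supported in $[r/4,3R]$. Then $(A-V)w$ is supported in two shells, where it is bounded by $C(\rho^{-1}|\nabla U|+\rho^{-2}|U|)$. We estimate the gradient by \eqref{cacc}.

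Note that $|\rho^{-1/2}x_N|\le1/10$. Put $\Theta=\e^{2\tau(\phi(r/4)+1/10)}\ge1$. Then:
\begin{itemize}
\item $\e^{2\Phi}\le\Theta$ on the inner shell, and $\e^{2\Phi}\le\e^{-\tau}$ on the outer shell;
\item $\e^{2\Phi}\ge\e^{-C\tau}\Theta$ and $\gamma\ge2/5$ for $r\le\rho\le2r$;
\item $\e^{2\Phi}\ge\e^{-\tau/5}$ and $\gamma\rho^{-2}\ge R^{-2}$ for $\rho\le R$.
\end{itemize}
Consequently,
\[
\frac{\e^{-C\tau}\Theta}{r^2}\big(H(2r)-H(r)\big)+\frac{\e^{-\tau/5}}{R^2}\big(H(R)-H(r)\big)\le\frac{C\Theta}{r^2}H(r)+\frac{C\e^{-\tau}}{R^2}H(4R).
\]
Take $\tau=C'(1+kR+\cN(R))$ with $C'$ large. The last term is then at most $R^{-2}\e^{-\tau/5}H(R)$, and we get $H(2r)\le\e^{C\tau}H(r)$. Using this for $r$ and $2r$ proves the first claim. The second follows from Proposition \ref{prop:global} with $R=R_0$.
\end{proof}

\section{Propagation of smallness from measurable sets}\label{sec:prop}

Cover $\Gamma$ by finitely many patches. Each patch is the graph of a $C^{1,1}$ function, with gradient bounded by $1$, over a cube of side $\ell_0\le R_0/2$. We assume that the graph representation of $\Omega$ holds in a neighborhood of size $10N\ell_0$. We identify the dyadic subcubes $Q$ with their images in $\Gamma$, and write $\ell(Q)$ for the side and $x_Q$ for the center. Thus $\Gamma\cap B(x_Q,\ell(Q)/2)\subset Q$ and $\operatorname{diam}Q\le N\ell(Q)$. Set
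\[
\cN(Q)=\sup\{\cN(x,r):x\in Q,\ 0<r\le\ell(Q)\}.
\]
This quantity does not increase when we pass to a subcube. The next lemma is a version of the hyperplane lemma of \cite{Lo}.

\begin{lemma}\label{lem:half}
One can choose $\Lambda$, a power of $4$, and then $\ell_0$, so that every dyadic cube $Q$ has a dyadic subcube $Q'$ of side $\ell(Q)/\Lambda$ with
\[
\cN(Q')\le\tfrac12\cN(Q)+C\big(1+k\ell(Q)\big).
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$, $n=\cN(Q)$ and $H=H(x_Q,\ell)$. We may assume that $n\ge4C_1(1+k\ell)$ and that all subcubes of side $\ell/\Lambda$ satisfy $\cN(Q')>n/2$. It suffices to deduce $n\le C(1+k\ell)$. Until the last line of the proof, the constants do not depend on the large number $\Lambda$.

By Proposition \ref{prop:doubling}, each $Q'$ contains a point $z$ with $\cN(z,R)\ge n/(4C_1)$ for all $R\in[2\ell/\Lambda,\ell]$. If $Q'$ meets $B(x_Q,\ell/4)$, iteration gives
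\[
H\big(z,(N+5)\ell/\Lambda\big)\le\Lambda^{-cn}H(z,\ell/2)\le\Lambda^{-cn}H.
\]
These small balls cover the layer $\mathcal L=\{x\in\overline\Omega:|x-x_Q|<\ell/8,\ \dist(x,\Gamma)<5\ell/\Lambda\}$. Therefore
\begin{equation}\label{layer}
\int_{\mathcal L}|U|^2\,\d\mu\le\Lambda^{N-1-cn}H.
\end{equation}

Choose coordinates with $x_Q=0$ and $\nu(0)=-e_N$. If $\ell_0$ is small in terms of $\Lambda$, then $\Gamma\cap B(0,\ell)\subset\{|x_N|\le\ell/(2\Lambda)\}$. Consider, in the variables $(s,x)$, the half-ball of radius $\ell/16$ centered at $(0,(2\ell/\Lambda)e_N)$ and contained in $\{x_N>2\ell/\Lambda\}$. Balls of radius $\ell/\Lambda$ centered on its flat face lie in $\R\times(\mathcal L\cap\Omega)$. By \eqref{layer} and interior estimates, the harmonic functions \eqref{lift} satisfy on this face
\[
|h_\xi|^2+\ell^2|\nabla h_\xi|^2\le C\e^{Ck\ell}\Lambda^{C-cn}\ell^{-N}H.
\]
The mean of $h_\xi^2$ over the half-ball is at most $C\e^{Ck\ell}\ell^{-N}H$. We apply (H2), and then the mean value property on balls of radius $\ell/\Lambda$. Taking the supremum over $\xi$ gives
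\[
|U(x)|^2\le C\e^{Ck\ell}\Lambda^{C-c\theta n}\ell^{-N}H\qquad\text{if }|x|<\ell/64\text{ and }x_N\ge3\ell/\Lambda.
\]
The rest of $\overline\Omega\cap B(0,\ell/64)$ lies in $\mathcal L$. By the definition of $n$, we conclude that
\[
\e^{-3n}H\le H(x_Q,\ell/64)\le C\e^{Ck\ell}\Lambda^{C-c\theta n}H.
\]
Fixing $\Lambda$ with $c\theta\log\Lambda\ge4$ gives $n\le C(1+k\ell)$.
\end{proof}

\begin{proposition}\label{prop:mean}
For $0<r\le\ell_0$,
\[
\int_\Gamma\log\frac1{H(x,r)}\,\d S(x)\le C\Big(k+\log\frac1r\Big).
\]
\end{proposition}

\begin{proof}
In a given patch, let $n_j$ be the mean of $\cN(Q)$ over the dyadic cubes of side $\ell_0\Lambda^{-j}$. Proposition \ref{prop:doubling} and Lemma \ref{lem:half} give
\[
n_0\le Ck,\qquad n_{j+1}\le\big(1-\tfrac12\Lambda^{1-N}\big)n_j+C(1+k\Lambda^{-j}).
\]
Summing, we find $\sum_{j<J}n_j\le C(k+J)$. If $x$ belongs to a cube $Q$ of side $\ell$, then $\log\big(H(x,\ell)/H(x,\ell/\Lambda)\big)\le\cN(Q)\log_4\Lambda$. We add these inequalities for $j<J$, integrate in $x$, and use Proposition \ref{prop:global} at the scale $\ell_0$. This proves the claim for $r=\ell_0\Lambda^{-J}$. The general case follows because $H$ is monotone in $r$.
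\end{proof}

At very small scales the trace controls the bulk, provided that the bulk is given a suitable weight. Flatten a patch by subtracting the graph function from $x_N$. For a dyadic cube $Q$ of side $r$ and its concentric dilates $aQ$, put
\[
M_a(Q)=\int_{aQ}|U|^2\,\d x'+r\int_{aQ\times(0,ar)}|U|^2\,\d x.
\]

\begin{lemma}\label{lem:local}
For $\varepsilon,\alpha>0$ there are $r_*,C_*>0$ such that, if $\ell(Q)\le r_*/k$ and $E\subset Q$ has density at least $\alpha$ in $Q$, then
\[
M_3(Q)\le\varepsilon M_5(Q)+C_*\int_E|U|^2\,\d x'.
\]
\end{lemma}

\begin{proof}
Let $S_a=(-a/2,a/2)^{N-1}$ and $D_a=S_a\times(0,a)$. For each component $U_j$, set
\[
u(y)=rU_j(x_Q+ry),\qquad f(y')=U_j(x_Q+r(y',0)).
\]
Then $u=rf$ on $S_5$, and \eqref{U} becomes
\begin{equation}\label{weak}
\int_{D_5}\mathsf a\nabla u\cdot\nabla\zeta+\int_{S_5}\mathsf a'\nabla f\cdot\nabla\zeta=\int_{D_5}F\zeta+\int_{S_5}G\zeta.
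\end{equation}
The test functions $\zeta$ are $H^1$, have $H^1$ trace, and are compactly supported in $D_5\cup S_5$. The matrices $\mathsf a,\mathsf a'$ are symmetric and uniformly elliptic, with Lipschitz constants $O(r)$.

Write $[u,f]_a^2=\|u\|_{L^2(D_a)}^2+\|f\|_{L^2(S_a)}^2$. The sum of $[u,f]_a^2$ over the components is $r^{1-N}M_a(Q)$. The sum of $[F,G]_5^2$ is at most $C(kr)^4r^{1-N}M_5(Q)$. It therefore suffices to find $n$ such that, for $r\le1/n$, all solutions of \eqref{weak} with $u=rf$ on $S_5$ satisfy
\begin{equation}\label{scalar}
[u,f]_3^2\le\frac\varepsilon2[u,f]_5^2+n\Big(\int_{\hat E}f^2+[F,G]_5^2\Big)
\end{equation}
whenever $\hat E\subset S_1$ and $|\hat E|\ge\alpha$.

We first bound the gradients. Let $\chi(y)=\chi_1(y')\chi_2(y_N)$ be a cutoff equal to $1$ on $D_4$, and extend $f$ independently of $y_N$. Put
\[
X=\|\chi\nabla u\|_{L^2(D_5)},\qquad X'=\|\chi\nabla f\|_{L^2(S_5)},\qquad P=[u,f]_5+[F,G]_5.
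\]
The test function $\chi^2f$ gives $X'\le C(X+P)$. The test function $\chi^2(u-rf)$, whose trace vanishes, gives $X\le C(rX'+P)$. Hence $X+X'\le CP$ for small $r$.

Suppose that \eqref{scalar} fails for every $n$, and normalize the counterexamples by $[u_n,f_n]_3=1$. Then $[u_n,f_n]_5$ is bounded, while $r_n$, $[F_n,G_n]_5$ and $\int_{\hat E_n}f_n^2$ tend to zero. Along a subsequence, $(u_n,f_n)$ converges to some $(u,f)$, weakly in $H^1(D_4)\times H^1(S_4)$ and strongly in $L^2$. The matrices converge uniformly to constant ones.

The limit $u$ solves a constant-coefficient elliptic equation and vanishes on $S_4$, so it is analytic up to $S_4$. The limit $f$ solves $\dv(\mathsf a'\nabla f)=-e_N\cdot\mathsf a\nabla u$ on $S_4$, so it is analytic too. Since $\int_{\hat E_n}f^2\to0$, the zero set of $f$ has measure at least $\alpha$. Thus $f=0$. Then $u$ has zero Cauchy data, so $u=0$. This contradicts $[u,f]_3=1$.
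\end{proof}

\begin{proposition}[Boundary spectral inequality]\label{prop:spec}
For every $\sigma>0$ there is $L\ge1$ such that, for all measurable $E\subset\Gamma$ with $|E|\ge\sigma$, all $k\ge1$ and all $u\in\mathbb V_k$,
\[
\|u\|\le\e^{Lk}\max_{0\le j\le Lk}k^{-2j}\|A^ju\|_{L^2(E)}.
\]
\end{proposition}

\begin{proof}
Here the constants may depend on $\sigma$. In some patch $Q^0$, the set $E$ has density at least $2\alpha$, where $\alpha>0$ depends only on $\sigma$ and the covering. The maximal dyadic cubes in which $E$ has density less than $\alpha$ are disjoint. They contain a part of $E$ of measure at most $\alpha|Q^0|$. Hence there is a set $E^*\subset Q^0$ of measure at least $\alpha|Q^0|$ such that $E$ has density at least $\alpha$ in every dyadic cube meeting $E^*$.

For $x\in E^*$, let $Q_j$ be the dyadic cube of side $r_j=2^{-j}\ell_0$ containing $x$, and put $m_j=M_5(Q_j)$. Then
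\[
c\,r_jH(x,r_j)\le m_j\le C,\qquad m_{j+1}\le M_3(Q_j)\le m_j.
\]
Let $J\ge k$ be an integer. By Proposition \ref{prop:mean}, we can choose $x\in E^*$ with $m_{2J}\ge\e^{-CJ}$. So there is $j\in[J,2J)$ with $m_j\le Km_{j+1}$, where $K$ is independent of $J$ and $k$.

Take $\varepsilon=1/(2K)$ in Lemma \ref{lem:local}. Take $J=k+J_0$, with $J_0$ so large that $r_J\le r_*/k$ for all $k$. Then
\[
m_{j+1}\le M_3(Q_j)\le\tfrac12m_{j+1}+C_*\int_E|U|^2\,\d S.
\]
It follows that $\int_E|U|^2\,\d S\ge c\,m_{2J}\ge\e^{-Ck}\|U\|^2$. By \eqref{V} and $\|u\|\le\|U\|$,
\[
\|u\|^2\le\e^{Ck}\sum_{j\ge0}4^{-j}k^{-4j}\|A^ju\|_{L^2(E)}^2.
\]
Since $\|A^ju\|\le k^{2j}\|u\|$, the terms with $j>Lk$ are absorbed when $L$ is large.
\end{proof}

\begin{remark}
The powers of $A$ cannot be omitted. In a ball, a nonzero combination of two radial eigenfunctions vanishes on all of $\Gamma$.
\end{remark}

\section{Boundary null controllability}\label{sec:null}

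Let $\varphi(t)=\e^{-tA}\varphi_0$ be a solution of the adjoint system, written forward in time. In this section, the constants may also depend on $\sigma$. The passage from spectral inequalities to observability follows ideas of \cite{LR,Mi,PW,AEWZ}.

\begin{lemma}\label{lem:interp}
For $\sigma>0$ there are $C>0$ and $\theta\in(0,1)$ such that, if $0<\ell\le1$ and $\cE\subset(0,\ell)\times\Gamma$ has measure at least $\sigma\ell$, then
\[
\|\varphi(\ell)\|\le\e^{C/\ell}\|\varphi\|_{L^1(\cE)}^\theta\|\varphi_0\|^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\sigma/(2|\Gamma|)$ and $J_x=\{t\in(\kappa\ell,\ell):(t,x)\in\cE\}$. By Fubini's theorem and Chebyshev's inequality, there is $E\subset\Gamma$ with $|E|\ge\sigma/8$ on which
\[
|J_x|\ge\kappa\ell/2,\qquad \int_{J_x}|\varphi(t,x)|\,\d t\le\frac8\sigma\|\varphi\|_{L^1(\cE)}.
\]
The trace of $\varphi(z)$ is holomorphic in $\re z>0$ with values in $L^2(\Gamma)$, and its norm is at most $\|\varphi_0\|$. Thus $z\mapsto\varphi(z,x)$ is holomorphic for almost every $x$. By the mean value property, its supremum $G(x)$ over $\ell\big((\kappa/2,2)+i(-1,1)\big)$ satisfies $\|G\|_{L^2(\Gamma)}\le C\|\varphi_0\|$. Then (H3) gives, for some $\theta_1\in(0,1)$,
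\[
\varepsilon:=\Big\|\sup_{|z-\ell|\le\ell/4}|\varphi(z,\cdot)|\Big\|_{L^2(E)}\le C\big(\ell^{-1}\|\varphi\|_{L^1(\cE)}\big)^{\theta_1}\|\varphi_0\|^{1-\theta_1}.
\]

Let $L$ be given by Proposition \ref{prop:spec} for $\sigma/8$. Let $k\ge4L/\ell$ and $j\le Lk$. Cauchy's inequality gives
\[
\|A^j\varphi(\ell)\|_{L^2(E)}\le j!\,(4/\ell)^j\varepsilon\le k^{2j}\varepsilon.
\]
For $\lambda>k^2$ we have $(\lambda/k^2)^j\e^{-\lambda\ell}\le\e^{L\lambda/k-\lambda\ell}\le\e^{-2Lk}$. Applying Proposition \ref{prop:spec} to the projection of $\varphi(\ell)$ on $\mathbb V_k$, we obtain
\[
\|\varphi(\ell)\|\le\e^{Lk}\varepsilon+2\e^{-Lk}\|\varphi_0\|\qquad\text{for all integers }k\ge4L/\ell.
\]
We optimize in $k$, and use $\|\varphi(\ell)\|\le\|\varphi_0\|$ if $\varepsilon\ge\|\varphi_0\|$. This gives $\|\varphi(\ell)\|\le\e^{C/\ell}(\varepsilon\|\varphi_0\|)^{1/2}$, which proves the lemma with $\theta=\theta_1/2$.
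\end{proof}

\begin{proposition}[Observability]\label{prop:obs}
For $\sigma>0$ there is $C$ such that, for all $T>0$ and all measurable $\cE\subset\Gamma_T$ with $|\cE|\ge\sigma T$,
\[
\|\varphi(T)\|\le\frac CT\,\e^{C/T}\int_{\cE}|\varphi|\,\d S\,\d t.
\]
\end{proposition}

\begin{proof}
First let $T\le1$. The function $F(t)=|\cE\cap((0,t)\times\Gamma)|$ is Lipschitz with constant $|\Gamma|$. Let $t_*$ minimize $F(t)-\sigma t/2$ on $[0,T]$. Then
\[
F(t)-F(t_*)\ge\sigma(t-t_*)/2\quad\text{for }t\ge t_*,\qquad a:=T-t_*\ge\sigma T/(2|\Gamma|).
\]
Put $\kappa=\sigma/(4|\Gamma|)$ and $t_m=t_*+a\kappa^m$. Then $F(t_m)-F(t_{m+1})\ge\frac\sigma4(t_m-t_{m+1})$. Divide $(t_{m+1},t_m)$ into $n$ intervals of equal length $\ell$. On at least $\kappa n/2$ of them, $F$ increases by at least $\sigma\ell/8$.

Take any $O>\|\varphi\|_{L^1(\cE)}$. The function $X(t)=\log^+(\|\varphi(t)\|/O)$ is bounded and nonincreasing. On each of the intervals just found, Lemma \ref{lem:interp} with $\sigma/8$ gives $X(t+\ell)\le C/\ell+(1-\theta)X(t)$. Fix $n$ with $(1-\theta)^{\kappa n/2}\le\kappa/2$. Then
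\[
X(t_m)\le\frac C{a\kappa^m}+\frac\kappa2X(t_{m+1}).
\]
Iterating gives $X(T)\le2C/a$, which is the claim for $T\le1$.

If $T>1$, divide $(0,T)$ into $\lceil T\rceil$ equal intervals. On at least $cT$ of them, the previous case applies with $\sigma/2$. Since $\|\varphi(t)\|$ is nonincreasing, adding these estimates gives $cT\|\varphi(T)\|\le C\|\varphi\|_{L^1(\cE)}$.
\end{proof}

We can now state the main result. Let $K_p(T,\cE)$ be the infimum of the constants $K$ such that, for $f=g=0$, every $Y_0\in\mathbb L^2$ is driven to $Y(T)=0$ by a control with $\|v\|_{L^p(\cE)}\le K\|Y_0\|$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be of class $C^{1,1}$, let $d,\delta,T>0$, and let $\cE\subset\Gamma_T$ be measurable. System \eqref{sys} with $f=g=0$ is null controllable at time $T$ if and only if $|\cE|>0$, and the controls can then be taken in $L^\infty(\cE)$. If $|\cE|\ge\sigma T$, then
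\[
c\,T^{\frac1p-1}\e^{c/T}\le K_p(T,\cE)\le C\,T^{\frac1p-1}\e^{C/T},\qquad 2\le p\le\infty,
\]
with $c=c(\Omega,d,\delta)>0$ and $C=C(\Omega,d,\delta,\sigma)$.
\end{theorem}

\begin{proof}
If $|\cE|=0$, the control has no effect, and $\e^{-TA}$ is injective. Let $|\cE|\ge\sigma T$. The condition $Y(T)=0$ is equivalent to
\begin{equation}\label{dual}
\int_{\cE}v(t,x)\varphi(T-t,x)\,\d S\,\d t=-\langle Y_0,\varphi(T)\rangle\qquad\text{for all }\varphi_0\in\mathbb L^2.
\end{equation}
Apply Proposition \ref{prop:obs} to the reflection of $\cE$ in time. It shows that the right-hand side is a linear functional of $\varphi(T-\cdot)|_{\cE}\in L^1(\cE)$, of norm at most $CT^{-1}\e^{C/T}\|Y_0\|$. The Hahn--Banach theorem provides $v\in L^\infty(\cE)$ with the same bound. H\"older's inequality gives the upper bound for all $p$.

For the lower bound we use Davies' method \cite{Da}. Let $\varphi_0$ be the indicator function of a ball $B\Subset\Omega$. Let $w$ be a Lipschitz function with $w=0$ on $B$ and $w=1$ on $\Gamma$. For $s>0$,
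\[
\tfrac12\tfrac{\d}{\d t}\|\e^{sw}\varphi\|^2=-\mathfrak a(\varphi,\e^{2sw}\varphi)\le C_0s^2\|\e^{sw}\varphi\|^2.
\]
Choosing $s=1/(2C_0T)$, we get $\|\varphi(t)\|_{L^2(\Gamma)}\le\e^{-1/(4C_0T)}\|\varphi_0\|$ for $t\le T$. Now take $Y_0=1$. Since $A1=0$, we have $\langle Y_0,\varphi(T)\rangle=|B|$. Then \eqref{dual} gives $|B|\le CT^{1-1/p}\e^{-c/T}\|v\|_{L^p(\cE)}$ for every null control $v$.
\end{proof}

Sources are handled by the method of \cite{LTT}. The class below contains the weighted source spaces of \cite{CGKM} when their parameter is large, and it requires no decay at $t=0$.

\begin{corollary}
Let $\cE=(0,T)\times\Gamma^0$, where $\Gamma^0\subset\Gamma$ is measurable and $|\Gamma^0|>0$. There is $s_0=s_0(\Omega,d,\delta,|\Gamma^0|)$ with the following property. Let $s\ge0$ and $Y_0\in\mathbb L^2$, and assume that
\[
P:=\big\|\e^{4(s+s_0)/(T-t)}(f,g)\big\|_{L^2(0,T;\mathbb L^2)}<\infty.
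\]
Then there is a control such that $Y(T)=0$ and
\[
\|\e^{s/(T-t)}v\|_{L^\infty(\cE)}+\|\e^{s/(T-t)}Y\|_{L^\infty(0,T;\mathbb L^2)}\le C_{T,s}\big(\|Y_0\|+P\big).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the cost in $L^\infty$ on an interval of length $\ell$ is at most $C\e^{s_0/\ell}$ for some $s_0$. Let $T_j=T(1-2^{-j})$. On $(T_j,T_{j+1})$, use the control that drives $Y(T_j)$ to zero in the absence of sources. Then $Y(T_{j+1})$ is produced by the sources on this interval alone, so
\[
\|Y(T_{j+1})\|\le T^{1/2}\e^{-4(s+s_0)2^j/T}P.
\]
For $j\ge1$, the control and the state on $(T_j,T_{j+1})$ are therefore bounded by $C_T\e^{-s2^{j+1}/T}P$. On this interval $1/(T-t)\le2^{j+1}/T$, which gives the estimate. Finally, $Y(T)=\lim_jY(T_j)=0$.
\end{proof}

\section{The case without surface diffusion}\label{sec:zero}

Let $\delta=0$. The operator $A$ is now defined by the form $d\int_\Omega\nabla u\cdot\nabla w\,\d x$ on the pairs $(u,u_{|\Gamma})$ with $u\in H^1(\Omega)$. Let $\mathcal O\subset\overline\Omega$ be measurable. We say that the system is null controllable from $\mathcal O$ at time $T$ if every $Y_0\in\mathbb L^2$ can be driven to zero by a source in $L^2(0,T;\mathbb L^2)$ that vanishes outside $\mathcal O$. This includes both distributed and boundary controls. By duality, it implies that all real or complex solutions $\varphi(t)=\e^{-tA}\varphi_0$ satisfy
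\begin{equation}\label{obs0}
\|\varphi(T)\|^2\le C\int_0^T\!\!\int_{\mathcal O}|\varphi|^2\,\d\mu\,\d t.
\end{equation}

\begin{theorem}\label{thm:zero}
Let $\delta=0$ and $N\ge2$.
\begin{itemize}
\item[(i)] Assume that $\Gamma$ is real analytic near a point $x_0\in\Gamma\setminus\overline{\mathcal O}$. Then there is $T_0>0$ such that the system is not null controllable from $\mathcal O$ at any time $T<T_0$.
\item[(ii)] Assume that $\Omega$ is the unit ball and that $\mathcal O$ is disjoint from a nonempty open cone with vertex at the origin. Then the system is not null controllable from $\mathcal O$ at any time $T>0$.
\end{itemize}
\end{theorem}

The obstruction comes from modes concentrated at $\Gamma$, which behave like solutions of the half-heat equation. The two constructions below are in the spirit of Koenig's work on that equation and related ones \cite{Ko17,Ko20}. The first uses the analytic WKB method \cite{Sj}.

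\begin{proof}
By rescaling time we may take $d=1$.

\smallskip
\noindent\textbf{Step 1. The phase for (i).}
Use analytic boundary normal coordinates $(x',x_N)$ centered at $x_0$. The metric is $\d x_N^2+g_{ij}\d x_i\d x_j$, with $g_{ij}(0)$ the identity, and $\partial_\nu=-\partial_N$. For $\xi$ near $ie_1$, let $P(x,\xi)=-(-g^{ij}(x)\xi_i\xi_j)^{1/2}$, with $P(0,ie_1)=-1$. Two applications of the Cauchy--Kovalevskaya theorem give a holomorphic $\Psi(t,x)$ near the origin with
\[
\Psi(0,x',0)=ix_1-|x'|^2,\qquad \partial_t\Psi=P(x,\nabla'\Psi)\ \text{ on }x_N=0,\qquad \partial_N\Psi=P(x,\nabla'\Psi).
\]
We have $\partial_t\Psi(0)=\partial_N\Psi(0)=-1$. So, for small real $(t,x)$ with $t,x_N\ge0$,
\begin{equation}\label{phase}
-2(t+x_N+|x'|^2)\le\re\Psi\le-\tfrac12(t+x_N+|x'|^2).
\end{equation}
For $h>0$ and any amplitude $a$,
\begin{align*}
(\partial_t-\Delta)(\e^{\Psi/h}a)&=-2h^{-1}(\partial_N\Psi)\,\e^{\Psi/h}(\partial_Na-La-hDa),\\
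(\partial_t-\partial_N)(\e^{\Psi/h}a)&=\e^{\Psi/h}(\partial_t-\partial_N)a\qquad\text{on }x_N=0.
\end{align*}
Here $D=(2\partial_N\Psi)^{-1}(\partial_t-\Delta)$, and $L$ is a first-order operator in $x'$. Both have holomorphic coefficients independent of $h$.

\smallskip
\noindent\textbf{Step 2. The amplitude for (i).}
Put $a_{-1}=0$ and define power series $a_j$, $j\ge0$, by
\[
\partial_ta_j=La_j+Da_{j-1}\ \text{ on }x_N=0,\qquad \partial_Na_j=La_j+Da_{j-1}.
\]
The initial values are $a_0(0,x',0)=1$ and $a_j(0,x',0)=0$ for $j\ge1$.

Write $\ll$ for majorization of Taylor coefficients. Choose $r\le1$ so that the coefficients of $L$ and $D$ are $\ll C(2r-t-\sum_ix_i)^{-1}$. For $M\ge1$, set
\[
z=M(t+x_N)+x_1+\dots+x_{N-1},\qquad \Theta_j=j!\,(r-z)^{-j-1}.
\]
Then $\Theta_j\ll\Theta_{j+1}$ and $(2r-z)^{-1}\Theta_j\ll r^{-1}\Theta_j$. Hence $a\ll\Theta_j$ implies $La\ll C_0\Theta_{j+1}$ and $Da\ll C_0M^2\Theta_{j+2}$, with $C_0\ge1$ independent of $M$ and $j$. Also $\partial_t\Theta_j=\partial_N\Theta_j=M\Theta_{j+1}$.

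Take $M=2C_0$. Induction on $j$ and on the order of the Taylor coefficients gives $a_j\ll M^{2j}\Theta_j$. Thus $|a_j|+|Da_j|\le C^{j+1}j!$ on a fixed complex neighborhood of the origin. Put $a^h=\sum_{j\le J}h^ja_j$ with $J=\lfloor1/(\e Ch)\rfloor$. Then $a^h=a_0+O(h)$, the boundary condition holds exactly, and
\[
\partial_Na^h-La^h-hDa^h=-h^{J+1}Da_J=O(\e^{-c/h}).
\]

\smallskip
\noindent\textbf{Step 3. Proof of (i).}
Let $\chi(x)$ be a cutoff equal to $1$ near $x_0$, with small support disjoint from $\overline{\mathcal O}$. Put $\tilde\varphi=\chi\e^{\Psi/h}a^h$. By \eqref{phase} and Step 2, there are $T_1,c_0>0$ such that $\|(\partial_t+A)\tilde\varphi\|\le C\e^{-c_0/h}$ on $[0,T_1]$. The exact solution $\varphi$ with $\varphi_0=\tilde\varphi(0)$ therefore differs from $\tilde\varphi$ by $O(\e^{-c_0/h})$ in $\mathbb L^2$. So the right-hand side of \eqref{obs0} is $O(\e^{-2c_0/h})$.

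On the other hand, integrating over $\{x_N=0,\ |x'|\le h\}$ gives $\|\tilde\varphi(T)\|\ge ch^{(N-1)/2}\e^{-2T/h}$ for small $T$. If in addition $2T<c_0$, letting $h\to0$ contradicts \eqref{obs0}.

\smallskip
\noindent\textbf{Step 4. Eigenfunctions of the ball.}
For $\re\zeta>0$, let
\[
G_\zeta(w)=\sum_{j\ge0}\frac{(-\zeta w/4)^j}{j!\,(\zeta+N/2)_j},
\]
where $(\cdot)_j$ is the rising factorial. Let $P_n$ be a homogeneous harmonic polynomial of degree $n$. Then $u=P_n(x)G_n(w|x|^2)$ solves $\Delta u+nwu=0$. The eigenvalue condition $\partial_\nu u=nwu$ on $\Gamma$ is the case $\zeta=n$ of
\[
w=1+\frac{2wG_\zeta'(w)}{\zeta\, G_\zeta(w)}.
\]
As $\re\zeta\to\infty$, we have $G_\zeta(w)\to\e^{-w/4}$, locally uniformly in $w$ and uniformly in $\im\zeta$. By Rouch\'e's theorem, there is an integer $n_0$ such that, for $\re\zeta\ge n_0$, this equation has a unique solution $w(\zeta)$ in $|w-1|<1/2$. It is holomorphic in $\zeta$, and $\lambda(\zeta):=\zeta w(\zeta)=\zeta+O(1)$.

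\smallskip
\noindent\textbf{Step 5. Proof of (ii).}
Write now $x=(x_1,x')$. We may assume that the points of $\mathcal O\setminus\{0\}$ make an angle at least $\varepsilon\in(0,\pi/2)$ with $e_1$. Put $\alpha=\varepsilon/\pi$, and write $z!$ for Euler's gamma function at $z+1$. For $R\ge1$, define the entire function of $z$
\[
F_{t,\rho}(z)=\sum_{n>n_0}\frac{b(n)(R\e^{-t}z)^n}{(\alpha n)!},\qquad b(\zeta)=\e^{(\zeta-\lambda(\zeta))t}\,G_\zeta\big(w(\zeta)\rho^2\big).
\]
The function $b$ is bounded on $\re\zeta\ge n_0$, uniformly for $t\in[0,T]$ and $\rho\in[0,1]$. For $|\arg z|\ge\varepsilon$, the residue theorem gives
\[
F_{t,\rho}(z)=\frac i2\int_{\re\zeta=n_0+1/2}\frac{b(\zeta)(-R\e^{-t}z)^\zeta}{(\alpha\zeta)!\,\sin\pi\zeta}\,\d\zeta.
\]
Indeed, $|(\alpha\zeta)!|\ge(\alpha\re\zeta)!\,\e^{-\varepsilon|\im\zeta|/2}$ by \cite[(5.6.7)]{DLMF}. At distance at least $1/2$ from the poles, the integrand is thus bounded by
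\[
C|Rz|^{\re\zeta}\,\e^{-\varepsilon|\im\zeta|/2}/(\alpha\re\zeta)!,
\]
which justifies moving the contour to $+\infty$. It also shows that
\begin{equation}\label{ML}
|F_{t,\rho}(z)|\le CR^{n_0+1/2}\qquad\text{for }|z|\le1,\ |\arg z|\ge\varepsilon.
\end{equation}

With the normalized measure on the sphere $\mathbb S^{N-2}$, set
\[
\varphi(t,x)=\int_{\mathbb S^{N-2}}F_{t,|x|}(x_1+i\,\omega\cdot x')\,\d\omega.
\]
The polynomials $P_n(x)=\int(x_1+i\,\omega\cdot x')^n\,\d\omega$ are harmonic, and $P_n(e_1)=1$. By Step 4, $\varphi$ is an exact solution, and its terms are orthogonal in $\mathbb L^2$. Keeping only the first term gives $\|\varphi(T)\|\ge cR^{n_0+1}$.

We claim that $|\varphi|\le CR^{n_0+1/2}$ on $(0,T)\times\mathcal O$. If $N=2$ or $x_1\le0$, this follows directly from \eqref{ML}. Otherwise $|x'|\ge|x|\sin\varepsilon$, and with $z_\pm=x_1\pm i|x'|$ we have
\[
\varphi(t,x)=c_N|x'|^{3-N}\int_{z_-}^{z_+}F_{t,|x|}(z)\big((z-z_+)(z-z_-)\big)^{(N-4)/2}\,\d z.
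\]
Deform the path into $[z_-,0]\cup[0,z_+]$. On this path \eqref{ML} applies, and the integral of the modulus of the weight is at most $C|x'|^{N-3}$. This proves the claim. Letting $R\to\infty$ contradicts \eqref{obs0}.
\end{proof}

\begin{remark}
Part (i) applies to every distributed control region $\omega\Subset\Omega$ in an analytic domain. Part (ii) applies to every non-dense subset of the sphere, and to every ball $\omega\Subset\Omega$ whose closure avoids the center. This gives a negative answer to \cite[Open problem 4.1]{CM}, for both distributed and boundary controls. Moreover, let $\Gamma$ be analytic and let $\Gamma^0\subset\Gamma$ be a non-dense set of positive measure. By Theorems \ref{thm:main} and \ref{thm:zero}, the system with $\delta\ge0$ is null controllable from $\Gamma^0$ at every positive time if and only if $\delta>0$.
\end{remark}

\end{document}
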